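\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}

\begin{document}

\title{Identifiability of diversity-dependent birth--death processes from phylogenies of extant species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speciation and extinction rates that vary freely in time cannot be recovered from the law of the phylogeny of extant species. We show that this obstruction disappears when the rates also depend on the number of living species. We consider birth--death processes whose per-species rates are unknown functions of time and diversity, subject to regularity conditions at high diversity. At each time at which diversity dependence acts, the law of the tree determines the transition rates of the process conditioned on survival, from all states with at least two species. This fails on every interval where the rates are positive and do not depend on diversity.

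When diversity dependence acts throughout, we describe the congruence classes exactly. For the usual models in which speciation slows down with diversity, it follows that the speciation rates, an arbitrary time-varying extinction rate and the sampling fraction are jointly identifiable. Over compact families of such models, a weighted least squares estimator based on independent surviving clades is strongly consistent.
\end{abstract}

\noindent\textbf{Keywords:} birth--death process; diversity dependence; reconstructed tree; conditioning on survival; identifiability; carrying capacity; least squares estimation.

\noindent\textbf{MSC 2020:} 60J80, 62M05, 92D15.

\section{Introduction}

Many groups of species seem to have diversified quickly at first and more slowly later. A common explanation is \emph{diversity dependence}: as ecological niches fill, speciation becomes rarer or extinction more frequent, and the size of the clade levels off near a carrying capacity. Models of this kind have been widely fitted since Etienne et al.\ \cite{Etienne} showed how to compute their likelihood. For most clades the only evidence is the \emph{reconstructed tree}, that is, the dated genealogy of a sample of the species alive today. Extinct lineages do not appear in it, so the past diversity that drives the model is never observed.

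We model the number of species by a Markov chain $\{N_t\}_{0\le t\le T}$ with $N_0=1$ and transitions
\begin{equation}\label{model}
n\to n+1\ \text{ at rate } n\lambda_n(t),\qquad n\to n-1\ \text{ at rate } n\mu_n(t).
\end{equation}
The species that splits or dies is chosen uniformly, and each species alive at time $T$ is sampled independently with probability $\rho$. Two models are \emph{congruent} if their reconstructed trees, conditioned to be non-empty, have the same law.

When the rates depend on time only, Louca and Pennell \cite{LP}, following \cite{KI,LS,Stadler}, showed that every model is congruent to infinitely many others, with very different histories of speciation and extinction. Their result called a large empirical literature into question; see \cite{Morlon}. Identifiability has since been recovered by restricting the rates to be piecewise constant or piecewise polynomial \cite{LT1,LT2}, and by adding fossils \cite{Truman} or information on hidden speciation events \cite{DS}. Generic identifiability is also known for a multitype model without extinction \cite{DAR}. In all these results, lineages evolve independently.

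Diversity-dependent models lack this independence, and the corresponding question has remained open: \emph{does the law of the reconstructed tree determine diversity-dependent rates, and can it separate the effect of diversity from that of time?} We know of no earlier identifiability theorem for these models, even with rates constant in time. The closest work is the simulation study of Pannetier et al.\ \cite{Pannetier}, in which individual trees did not discriminate between a diversity-dependent model and a time-dependent model with the same expected diversity.

Here we answer the question for a nonparametric class which contains the models of \cite{LP}, models with a ceiling on diversity, and the usual models of diversity-dependent speciation. The law of the tree determines the times at which diversity dependence acts, and at those times it determines the rates of the process conditioned on survival (Theorem~\ref{thm:local}). The restriction to those times is necessary (Proposition~\ref{prop:sharp}). If they are dense, we obtain the exact congruence class (Theorem~\ref{thm:class}). If moreover only one of the two rates depends on diversity, the whole model is identifiable, including $\rho$ (Theorem~\ref{thm:rates}). No parametric form in time or in diversity is needed, and no data beyond the tree.

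Our strategy comes from Braunsteins, Hautphenne and Minuesa \cite{BHM}, who estimate population-size-dependent branching processes from counts of a population that is still alive. Their idea is to treat statistics of a surviving population as estimates of characteristics of the \emph{conditioned} process, and to return to the original parameters by fitting these conditioned characteristics by least squares. We follow the same two steps. In \cite{BHM} the population sizes are observed, and identifiability from the conditioned characteristics is assumed. Here the sizes are hidden, and two new arguments are required. First, the density of trees with many branching events at a common time $t$ reveals the genealogy of the species alive at time $t$, up to one unknown number. Second, congruent models can disagree on this number only if diversity dependence is absent at time $t$.

Section~\ref{sec:back} introduces the models and the conditioned process. We state the identifiability results in Section~\ref{sec:id} and apply them to least squares estimation in Section~\ref{sec:ls}. Section~\ref{sec:disc} discusses their scope, and Section~\ref{sec:proofs} contains all proofs.

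\section{Background}\label{sec:back}

\subsection{Diversity-dependent birth--death processes}

The age $T>0$ of the clade is fixed and known. A \emph{model} $\theta$ consists of a ceiling $K\in\{3,4,\dots\}\cup\{\infty\}$, rates $\lambda_n,\mu_n$ for integers $1\le n\le K$, and a sampling fraction $\rho\in(0,1]$. Quantities attached to a second model $\tilde\theta$ carry a tilde, and a prime denotes a time derivative. Except where stated otherwise, all models satisfy the following conditions.

\begin{ass}\label{ass}\leavevmode
\begin{enumerate}[label=(C\arabic*)]
\item On $[0,T]$, each $\mu_n$ is continuous and non-negative, and each $\lambda_n$ with $n<K$ is continuously differentiable and positive. If $K<\infty$, then $\lambda_K\equiv0$.
\item If $K=\infty$, there are functions $\lambda_\infty,\mu_\infty$ such that, uniformly on $[0,T]$ as $n\to\infty$,
\[
\lambda_n\to\lambda_\infty,\quad \lambda_n'\to\lambda_\infty',\quad \mu_n\to\mu_\infty,\quad n(\lambda_{n+1}-\lambda_n)\to0,\quad n(\mu_{n+1}-\mu_n)\to0.
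\]
\item If $K=\infty$ and $\lambda_\infty(t)=0$, then $\lambda_n(t)$ is eventually non-increasing in $n$.
\end{enumerate}
\end{ass}

When $K<\infty$, the dependence on $n$ is therefore unrestricted. In all cases the rates are bounded by a constant $\Lambda$.

Given the number $k$ of tips, the ranked shape of the tree is independent of its branching times, and its law does not depend on the model (see the proof of Lemma~\ref{lem:lik}). We thus identify a tree with $k$ and its vector of branching times $\bs\in\cS_k(T)$, where
\[
\cS_k(t):=\{(s_1,\dots,s_{k-1}):0\le s_1\le\dots\le s_{k-1}\le t\},
\]
and $\cS_1(t)$ is a single point. We write $g_k(\bs)$ for the density of the tree, conditional on a non-empty sample. It has a continuous version, given in \eqref{g}. Two models are congruent exactly when $g_k=\tilde g_k$ on $\cS_k(T)$ for all $k$.

\subsection{The conditioned process associated with $\{N_t\}$}\label{sec:cond}

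Let $p_n(t):=\PP(N_t=n)$, which is positive for $t>0$ and $1\le n\le K$. Conditioned on $N_T>0$ and read backwards in time, $\{N_t\}$ is a birth--death chain. In state $n$ at time $t$, it undoes a speciation or an extinction at the respective rates
\begin{equation}\label{up}
\lambda_n^\uparrow(t):=\frac{(n-1)\lambda_{n-1}(t)\,p_{n-1}(t)}{p_n(t)},\qquad
\mu_n^\uparrow(t):=\frac{(n+1)\mu_{n+1}(t)\,p_{n+1}(t)}{p_n(t)},
\end{equation}
with $\lambda_1^\uparrow=0$, and $\mu_K^\uparrow=0$ if $K<\infty$. We call these the \emph{conditioned rates}. If $K<\infty$, the rates are constant in time and all $\mu_n>0$, then as $t\to\infty$ they converge to the time-reversed rates of the $Q$-process, the object on which the estimators of \cite{BHM} are built. Etheridge, Wang and Yu \cite{EWY} use this time reversal to describe the genealogy of the conditioned logistic branching process.

All ancestral lineages have merged once the backward chain reaches state $1$, so the tree ignores what happened earlier. Accordingly, let $\sigma:=\sup\{t\le T:N_t=1\}$, and define the \emph{conditioned process} by
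\[
N_t^\uparrow:=1\ \text{ for } t<\sigma,\qquad N_t^\uparrow:=N_t\ \text{ for } t\ge\sigma,\qquad\text{under }\PP(\,\cdot\mid N_T>0).
\]
Its law is determined by the law of $N_T$ given $N_T>0$ and by the rates \eqref{up} with $n\ge2$.

Two combinations of the original rates will play a central role. For $1\le n<K$, set
\begin{equation}\label{inv}
\beta_n:=\lambda_n\mu_{n+1},\qquad
\eps_n:=(n+1)(\lambda_{n+1}+\mu_{n+1})-n(\lambda_n+\mu_n)+\frac{\lambda_n'}{\lambda_n}.
\end{equation}
If $K=\infty$, we say that \emph{diversity dependence acts at} $t\in(0,T)$ when at least one of the sequences $(\beta_n(t))_{n\ge2}$ and $(\eps_n(t))_{n\ge2}$ is not constant. If $K<\infty$, we say that it acts at every $t\in(0,T)$. The set of such times is open, and we denote it by $\cD$.

\begin{remark}\label{rem:D}
If one of $(\lambda_n(t))_{n\ge2}$ and $(\mu_n(t))_{n\ge3}$ is a positive constant and the other is not constant, then $t\in\cD$. An open interval on which neither rate depends on $n$ is disjoint from $\cD$. When both rates vary with $n$, their effects can cancel. For example, $\cD=\emptyset$ for $\lambda_n=\lambda(n+1)/n$ and $\mu_n=\mu(n-1)/n$ with $\lambda<\mu$, which is the $Q$-process of a linear birth--death process.
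\end{remark}

\subsection{A motivating example}\label{sec:ex}

Let the extinction rate $\mu_n=\mu$ be any positive continuous function of time, and let $\lambda_n(t)$ be one of
\begin{equation}\label{examples}
\frac{\lambda(t)}{1+n/\kappa(t)},\qquad \lambda(t)\,e^{-n/\kappa(t)},\qquad \lambda(t)\,n^{-\alpha},\qquad \lambda(t)\Big(1-\frac n{\kappa_0}\Big)_+ ,
\end{equation}
where $\lambda$ and $\kappa$ are positive $C^1$ functions, $\alpha>0$ and $\kappa_0>2$. These are the Beverton--Holt, Ricker, power-law and linear models, with coefficients that may follow a changing environment. They satisfy Assumption~\ref{ass}, and $\cD=(0,T)$.

Setting $\kappa\equiv\infty$ in the first two gives a model with rates depending on time only. Two such models are congruent if and only if they share the number $\rho\lambda(T)$ and the function $\lambda-\mu-\lambda'/\lambda$ \cite{LP}. A change in $\mu$ can then be hidden by a change in $\lambda$. One might expect a third unknown function $\kappa$ to make matters worse. We show instead that for every finite $\kappa$, the law of the tree determines $\lambda$, $\mu$, $\kappa$ and $\rho$.

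\section{Identifiability properties}\label{sec:id}

Our main result is local in time.

\begin{thm}[Identifiability of the conditioned rates]\label{thm:local}
If $\theta$ and $\tilde\theta$ are congruent, then $K=\tilde K$ and $\cD=\tilde\cD$, and on $\cD$ we have
\[
\tilde\lambda_n^\uparrow=\lambda_n^\uparrow,\quad \tilde\mu_n^\uparrow=\mu_n^\uparrow\quad(2\le n\le K),\qquad
\tilde\beta_n=\beta_n,\quad\tilde\eps_n=\eps_n\quad(2\le n<K).
\]
In particular, a model with $\cD\ne\emptyset$ is not congruent to any model whose rates depend on time only.
\end{thm}

\begin{remark}
This information lies in the branching times and does not require the distribution of clade sizes. Once $K=\tilde K$, the proof only uses equality of the laws of the branching times \emph{given} $L$ tips, for $L=K$ if $K<\infty$ and for infinitely many $L$ otherwise.
\end{remark}

Without diversity dependence the conclusion fails, by a localised form of the construction in \cite{LP}.

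\begin{prop}[Sharpness]\label{prop:sharp}
Suppose that $K=\infty$, and that $\lambda_n=\lambda$ and $\mu_n=\mu>0$ on $[t_1,t_2]$ for all $n$. For every $t_0\in(t_1,t_2)$ there is a congruent model of the same form, equal to $\theta$ outside $(t_1,t_2)$, such that $\tilde\mu(t_0)\ne\mu(t_0)$ and $(\tilde\mu_2^\uparrow,\tilde\lambda_3^\uparrow)(t_0)\ne(\mu_2^\uparrow,\lambda_3^\uparrow)(t_0)$.
\end{prop}

When diversity dependence acts throughout, the conditioned process and the sampling fraction form a complete invariant.

\begin{thm}[Congruence classes]\label{thm:class}
Suppose that $\cD$ is dense in $(0,T)$. Then $\tilde\theta$ is congruent to $\theta$ if and only if $\tilde\rho=\rho$ and $\{\tilde N^\uparrow_t\}$ has the same law as $\{N_t^\uparrow\}$.
\end{thm}

Some structure is needed to pass from the conditioned process to the original one, since $\{N_t\}$ and its Doob transform by the survival probability produce the same trees. The structure commonly assumed in applications is enough.

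\begin{thm}[Identifiability of the model]\label{thm:rates}
Suppose that $\cD$ is dense in $(0,T)$ and that $\tilde\theta$ is congruent to $\theta$. Then $\tilde\theta=\theta$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item in both models, the extinction rate is positive and does not depend on $n$;
\item in both models, the speciation rate does not depend on $n$;
\item in both models, the rates do not depend on $t$.
\end{enumerate}
\end{thm}

Case (i) covers all the examples in \eqref{examples}, and the competing model need not have the same functional form. Case (iii) contrasts with the linear birth--death process, for which $(\lambda,\mu,\rho)$ is not identifiable even with constant rates \cite{Stadler}.

Condition (C2) excludes unbounded per-species extinction rates, such as the logistic rates $\mu_n=\mu+b(n-1)$ without a ceiling. For rates constant in time, the next result covers these as well.

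\begin{prop}[Unbounded extinction rates]\label{prop:unb}
Consider models with $K=\infty$ and rates constant in time, where $(\lambda_n)$ is positive and bounded and $(\mu_n)$ is any non-negative sequence; (C2) and (C3) are not assumed. Two such models with the same $\rho$ are congruent only if they are equal.
\end{prop}

\section{Weighted least squares estimators}\label{sec:ls}

Suppose that we observe the trees of $M$ independent clades of age $T$, each generated under $\theta_0$ and conditioned to be non-empty. Let $(\varphi_z)_{z\ge1}$ enumerate the functions
\[
\mathbf 1\{\text{the tree has $k$ tips}\}\prod_{i=1}^{k-1}(s_i/T)^{j_i},\qquad k\ge1,\quad j_1,\dots,j_{k-1}\in\{0,1,2,\dots\}.
\]
Let $\hat m_M(z)$ be the average of $\varphi_z$ over the $M$ trees, and let $m^\uparrow(z,\theta)$ be its mean under $\theta$ conditional on a non-empty sample. For fixed positive summable weights $w_z$, the analogue of the estimator of \cite{BHM} is
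\[
\widehat\theta_M\in\arg\min_{\theta\in\Theta}\ \sum_{z\ge1}w_z\big\{\hat m_M(z)-m^\uparrow(z,\theta)\big\}^2 .
\]
We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item $\Theta$ is a compact metric space of distinct models which contains $\theta_0$. The speciation rates are bounded uniformly over $\Theta$. The number $\rho$ and, in the uniform norm, each $\lambda_n$ and $\mu_n$ depend continuously on $\theta$. (Rates with $n>K$ play no role, and may be defined so that this holds.)
\item Either all models in $\Theta$ belong to the same one of the three classes in Theorem~\ref{thm:rates} and the set $\cD$ of $\theta_0$ is dense, or all are as in Proposition~\ref{prop:unb} with a common $\rho$.
\end{enumerate}

\begin{thm}[Consistency of $\widehat\theta_M$]\label{thm:ls}
Under (A1) and (A2), a minimiser $\widehat\theta_M$ exists, and $\widehat\theta_M\to\theta_0$ almost surely as $M\to\infty$.
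\end{thm}

The set $\Theta$ may be infinite-dimensional. For instance, take the Beverton--Holt models in which $\lambda,\kappa,\mu,\rho$ lie in fixed compact subintervals of $(0,\infty)$ and $\lambda',\kappa',\mu$ are Lipschitz with a fixed constant. This set is compact in the uniform norm by the Arzel\`a--Ascoli theorem, so the whole extinction history is estimated consistently in that norm.

\section{Discussion}\label{sec:disc}

Within the class of Assumption~\ref{ass}, the ambiguity found in \cite{LP} is a degenerate case. The proof of Theorem~\ref{thm:local} associates a function $c(t)$ with any two congruent models. For models whose rates depend on time only, $c=\lambda-\tilde\lambda$, and this is the free function in their congruence class. Diversity dependence at time $t$ forces $c(t)=0$. Intuitively, a lineage that later dies out still changes the rates of its competitors while it lives, and so leaves a trace in their genealogy.

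These are statements about the law of the tree, and Theorem~\ref{thm:ls} requires many clades. They do not contradict the low power found for single trees in \cite{Pannetier}. Our proof examines very unlikely trees and gives no rate of convergence. We expect estimation to be difficult when diversity dependence is weak, and quantifying this remains open. We have also not treated extinction rates that are both time-varying and unbounded in $n$.

\section{Proofs}\label{sec:proofs}

Throughout, terms involving a state larger than $K$ are zero. Start the process from $j$ species at time $r$, mark $k\le j$ of them, and let $\xi_i(t)$ be the number of descendants at time $t$ of the $i$th marked species. Set
\[
U_k(r,t)_{jn}:=\EE\big[\xi_1(t)\cdots\xi_k(t)\,\mathbf 1\{N_t=n\}\big],\qquad j,n\ge k.
\]
For $n\ge k$ and $\bs\in\cS_k(t)$, define $x_{k,n}(t;\bs)$ by $x_{1,n}(t):=U_1(0,t)_{1n}=np_n(t)$ and
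\begin{equation}\label{rec}
x_{k+1,n}(t;\bs,r):=k\sum_{j\ge k}x_{k,j}(r;\bs)\,\lambda_j(r)\,U_{k+1}(r,t)_{j+1,n}.
\end{equation}
Taking $r=t$ gives
\begin{equation}\label{bdry}
x_{k+1,n+1}(t;\bs,t)=k\lambda_n(t)\,x_{k,n}(t;\bs).
\end{equation}
Parts (i) and (ii) of the first lemma are a form of the master equation of \cite{Etienne}; see also \cite{Laudanno}. Part (iii) is the sampling consistency familiar from the coalescent \cite{Kingman}. The lemma uses only (C1) and the bound $\lambda_n\le\Lambda$.

\begin{lem}\label{lem:lik}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The matrices $e^{-k\Lambda(t-r)}U_k(r,t)$ are the transition matrices of a non-explosive birth--death chain with killing. The matrices $U_k$ satisfy the forward and backward equations for the operator
\[
(A_kv)_n:=(n+k)\lambda_nv_{n+1}+(n-k)\mu_nv_{n-1}-n(\lambda_n+\mu_n)v_n,\qquad n\ge k.
\]
\item The functions $x_{k,n}$ are continuous in $(t,\bs)$, and $\sum_nx_{k,n}$ converges uniformly. If $Z$ is the probability of a non-empty sample, then
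\begin{equation}\label{g}
g_k(\bs)=Z^{-1}\rho^k\sum_{n\ge k}(1-\rho)^{n-k}x_{k,n}(T;\bs).
\end{equation}
\item For each $k$ there is a positive kernel $\sR$ of total mass $k+1$ from $\cS_{k+1}(t)$ to $\cS_k(t)$, not depending on the model, such that, as measures,
\begin{equation}\label{del}
\sR\,x_{k+1,n}(t;\cdot)=(n-k)\,x_{k,n}(t;\cdot).
\end{equation}
\end{enumerate}
\end{lem}

\pf{Lemma \ref{lem:lik}}
(i) The generator of $(\xi_1,\dots,\xi_k,N)$ maps the function $v_N\prod_i\xi_i$ to $(A_kv)_N\prod_i\xi_i$. Since $(A_k\mathbf 1)_n=k(\lambda_n-\mu_n)\le k\Lambda$, the function $e^{-k\Lambda t}\prod_i\xi_i$ is superharmonic. Under the corresponding Doob transform, $N$ moves up at rate $(n+k)\lambda_n$, moves down at rate $(n-k)\mu_n$, and is killed at rate $k(\Lambda-\lambda_n+\mu_n)$, whatever the values of the $\xi_i$. This chain does not explode, and (i) follows.

(ii) The process $N$ is dominated by a Yule process with rate $\Lambda$, so $\sum_nn^aU_k(r,t)_{jn}\le C_{a,k}\,j^{a+k}$ for each $a\ge0$. By induction on $k$, each sum $\sum_nn^ax_{k,n}$ is bounded uniformly in $(t,\bs)$. This gives uniform convergence and continuity.

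A set of $k+1$ species alive at time $t$ with last branching time $r$ is specified by its $k$ ancestors just before $r$, the ancestor that splits, and one descendant of each of the $k+1$ resulting species. Hence, by induction, $x_{k,n}(t;\bs)\,d\bs$ is the expected number, on the event $\{N_t=n\}$, of sets of $k$ species alive at time $t$ with branching times in $d\bs$. At time $T$, such a set is the sample with probability $\rho^k(1-\rho)^{n-k}$, which gives \eqref{g}.

(iii) Condition on a path of $N$ with $N_t=n$, and label the $n$ species at random. By exchangeability, going backwards, each speciation joins a uniformly chosen pair of the species then present, independently of later events. Thus each merger among the ancestral lineages of species $1,\dots,k+1$ involves a uniformly chosen pair, independently of the merger times and of the other choices. Removing species $k+1$ deletes one branching time, whose rank is a function of these choices. This rank is therefore independent of the times, and its law depends only on $k$. Let $\sR$ be $k+1$ times the Markov kernel which deletes a coordinate of this random rank. Now $x_{k,n}(t;\cdot)$ is $\binom nkp_n(t)$ times the law of the branching times of species $1,\dots,k$ given $N_t=n$. Since $(k+1)\binom n{k+1}=(n-k)\binom nk$, we obtain \eqref{del}. \qed

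\medskip
The next lemma is a standard iteration of Ovsyannikov type.

\begin{lem}\label{lem:ovs}
Let $z_m:[0,t]\to[0,\infty)$, $m\ge0$, be continuous and uniformly bounded, and let $z_{-1}=0$. If
\[
z_m(u)\le C(m+1)\int_0^u\{z_{m-1}(r)+z_m(r)+z_{m+1}(r)\}\,dr
\]
for all $m$ and $u$, then every $z_m$ vanishes.
\end{lem}

\pf{Lemma \ref{lem:ovs}}
The functions $\bar z_m:=\max_{i\le m}z_i$ satisfy $\bar z_m(u)\le3C(m+1)\int_0^u\bar z_{m+1}$. Iterating $j$ times gives $\bar z_m(u)\le\binom{m+j}{j}(3Cu)^j\sup_{i,r}z_i(r)$, which tends to $0$ as $j\to\infty$ if $u\le1/(4C)$. We repeat the argument on successive intervals of this length. \qed

\medskip
We next show that different numbers of hidden species give linearly independent genealogies.

\begin{lem}\label{lem:ind}
Let $2\le k\le K$ and $t\in(0,T]$. If $(f_n)_{k\le n\le K}$ is bounded and $\sum_nf_nx_{k,n}(t;\bs)=0$ for all $\bs\in\cS_k(t)$, then $f=0$.
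\end{lem}

\pf{Lemma \ref{lem:ind}}
The functions $v_i(r):=\sum_nU_k(r,t)_{k+i,n}f_n$, $i\ge0$, are uniformly bounded. They satisfy $v_i(t)=f_{k+i}$ and
\begin{equation}\label{back}
-v_i'=(i+2k)\lambda_{k+i}v_{i+1}+i\mu_{k+i}v_{i-1}-(k+i)(\lambda_{k+i}+\mu_{k+i})v_i.
\end{equation}
It suffices to prove that $v_i(0)=0$ for all $i$, since Lemma~\ref{lem:ovs} then applies to $z_i=|v_i|$.

Suppose not, and let $m$ be the least index with $v_m(0)\ne0$. Integrating \eqref{back} shows, by induction on $j$, that $v_i(r)=O(r^{\min(j,m-i)})$ as $r\downarrow0$ for all $i\le m$. Hence $v_i(r)=O(r^{m-i})$, and for $i<m$ only the first term on the right of \eqref{back} contributes to leading order. Therefore, for $i\le m$,
\[
v_i(r)=v_m(0)\binom{m+2k-1}{m-i}(-r)^{m-i}\prod_{l=i}^{m-1}\lambda_{k+l}(0)+o(r^{m-i}).
\]
In the same way, the forward equation gives
\[
U_{k-1}(0,r)_{k-1,k-1+i}=\binom{2k-3+i}{i}r^i\prod_{l=0}^{i-1}\lambda_{k-1+l}(0)+o(r^i).
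\]
The sum of these entries over $i>m$ is $O(r^{m+1})$, by comparison with a Yule process.

We apply the hypothesis with $\bs=(0,\dots,0,r)$. By \eqref{rec}, after division by a positive constant,
\begin{align*}
0&=\sum_{i\ge0}U_{k-1}(0,r)_{k-1,k-1+i}\,\lambda_{k-1+i}(r)\,v_i(r)\\
&=v_m(0)\,r^m\prod_{l=k-1}^{k+m-1}\lambda_l(0)\ \sum_{i=0}^m\binom{2k-3+i}{i}(-1)^{m-i}\binom{m+2k-1}{m-i}+o(r^m).
\end{align*}
The last sum is the coefficient of $z^m$ in $(1-z)^{-(2k-2)}(1-z)^{m+2k-1}=(1-z)^{m+1}$, which is $(-1)^m(m+1)$. The product is positive because $k+m\le K$. This is a contradiction. \qed

\medskip
When $K=\infty$, let $E(t)$ be the probability that a species alive at time $t$ has no sampled descendant in the linear process with rates $\lambda_\infty,\mu_\infty$ and sampling fraction $\rho$. Then $0\le E<1$, and the backward equation \cite{Kendall} reads
\[
-E'=\mu_\infty-(\lambda_\infty+\mu_\infty)E+\lambda_\infty E^2,\qquad E(T)=1-\rho.
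\]
For any $K$, define
\[
W_{L,m}(t):=\rho^L\sum_{n\ge L}U_L(t,T)_{L+m,n}(1-\rho)^{n-L}.
\]
This is the probability that, among $L+m$ species alive at time $t$, each of $L$ marked species has exactly one sampled descendant and the others have none. In particular, $W_{L,0}>0$.

\begin{lem}\label{lem:ratio}
Let $K=\infty$ and $\eta\in(0,1)$. For all sufficiently large $L$, all $m\ge0$ and all $t\in[0,T]$,
\[
(E(t)-\eta)\,W_{L,m}(t)\le W_{L,m+1}(t)\le(E(t)+\eta)\,W_{L,m}(t).
\]
\end{lem}

\pf{Lemma \ref{lem:ratio}}
We use the variable $u=T-t$, denote its derivative by a dot, and drop the index $L$. The backward equation is $\dot W_m=B_mW_{m+1}+D_mW_{m-1}-H_mW_m$, where
\[
B_m=(m+2L)\lambda_{L+m},\qquad D_m=m\mu_{L+m},\qquad H_m=(L+m)(\lambda_{L+m}+\mu_{L+m}).
\]
Write $\Delta B_m=B_{m+1}-B_m$, and similarly for $D$ and $H$. By (C2), as $L\to\infty$,
\begin{equation}\label{incr}
\Delta B_m\to\lambda_\infty,\qquad\Delta D_m\to\mu_\infty,\qquad\Delta H_m\to\lambda_\infty+\mu_\infty,
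\end{equation}
uniformly in $m$ and $u$. For a $C^1$ function $R$, substitution shows that $z_m:=RW_m-W_{m+1}$ satisfies
\begin{equation}\label{coop}
\dot z_m=B_{m+1}z_{m+1}+D_mz_{m-1}-(H_{m+1}-R\,\Delta B_m)z_m+G_mW_m,
\end{equation}
where $G_m:=\dot R-\Delta D_m+R\,\Delta H_m-R^2\Delta B_m$.

The map $F(R):=\mu_\infty-(\lambda_\infty+\mu_\infty)R+\lambda_\infty R^2$ is $6\Lambda$-Lipschitz on $[-1,2]$, and $\dot E=F(E)$. Take $R=E+\eta e^{J(u-T)}$ with $J=6\Lambda+1$. Then $\dot R-F(R)\ge\eta e^{-JT}$, so by \eqref{incr} all $G_m$ are non-negative when $L$ is large. At $u=0$ we have $W_m=\rho^L(1-\rho)^m$, and so $z_m\ge0$. Since $B_{m+1},D_m\ge0$, equation \eqref{coop} shows that the negative parts of the $z_m$ satisfy the hypothesis of Lemma~\ref{lem:ovs}, with $C$ depending on $L$. Hence $z_m\ge0$ for all $u$, which gives the upper bound. The same argument with $R=E-\eta e^{J(u-T)}$, applied to the positive parts, gives the lower bound. \qed

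\medskip
We now normalise the densities. Let $a_n:=\lambda_1\cdots\lambda_{n-1}$, with $a_1=1$, and set
\[
y_{k,n}(t;\bs):=\frac{x_{k,n}(t;\bs)}{a_n(t)},\qquad e_n:=n(\lambda_n+\mu_n)+\frac{a_n'}{a_n},\qquad Y_k(t,z;\bs):=\sum_{m\ge0}y_{k,k+m}(t;\bs)\,z^m .
\]
Then $e_{n+1}-e_n=\eps_n$. With $y_{k,k-1}=0$, the forward equation after the last branching time becomes
\begin{equation}\label{fwd}
\partial_ty_{k,n}=(n+k-1)\,y_{k,n-1}+(n-k+1)\beta_n\,y_{k,n+1}-e_n\,y_{k,n}.
\end{equation}
Define $q:=\lambda_\infty E$ if $K=\infty$, and $q:=0$ otherwise. This is a $C^1$ function. If $q(t)>0$, then $q(t)<\lambda_\infty(t)$, and the series $Y_k(t,z;\bs)$ converges for $|z|<\lambda_\infty(t)$, uniformly in $\bs$. At $z=0$ we always interpret $\partial_z^jY_k$ as $j!\,y_{k,k+j}$.

The following lemma extracts information about time $t$ from the law of the tree at time $T$.

\begin{lem}\label{lem:burst}
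Let $t\in(0,T)$, $1\le k\le K$ and $\bs\in\cS_k(t)$. If $K=\infty$, then
\[
\lim_{L\to\infty}(k-1)!\,\frac{g_L(\bs,t,\dots,t)}{g_L(t,\dots,t)}=\frac{Y_k(t,q(t);\bs)}{Y_1(t,q(t))}.
\]
If $K<\infty$, the same identity holds with $L=K$ in place of the limit.
\end{lem}

\pf{Lemma \ref{lem:burst}}
Applying \eqref{bdry} $L-k$ times gives
\[
x_{L,L+m}(t;\bs,t,\dots,t)=\frac{(L-1)!}{(k-1)!}\,a_{L+m}(t)\,y_{k,k+m}(t;\bs).
\]
We multiply by $U_L(t,T)$ and use \eqref{g}. With all functions on the right evaluated at $t$, this yields
\begin{equation}\label{burst}
\frac{Z\,(k-1)!\;g_L(\bs,t,\dots,t)}{(L-1)!\,a_L(t)\,W_{L,0}(t)}=\sum_{m\ge0}y_{k,k+m}\,\frac{a_{L+m}}{a_L}\,\frac{W_{L,m}}{W_{L,0}}.
\end{equation}
If $L=K<\infty$, only the term $m=0$ is present, and it equals $Y_k(t,0;\bs)$.

Let $K=\infty$. By Lemma~\ref{lem:ratio}, the $m$th term of \eqref{burst} tends to $y_{k,k+m}\,q^m$. Choose $\eta>0$ with $(1+\eta)(E(t)+\eta)\le1$. There is $n_0$ such that $\lambda_i(t)\le(1+\eta)\lambda_j(t)$ whenever $i\ge j\ge n_0$. This follows from (C2) if $\lambda_\infty(t)>0$, and from (C3) otherwise. For large $L$, the $m$th term is therefore at most
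\[
\frac{x_{k,k+m}}{a_k}\,(E+\eta)^m\prod_{j=0}^{m-1}\frac{\lambda_{L+j}}{\lambda_{k+j}}\le C\,x_{k,k+m},
\]
with $C$ independent of $L$ and $m$. By dominated convergence, \eqref{burst} tends to $Y_k(t,q(t);\bs)$.

In both cases we conclude by dividing by the case $k=1$, noting that $Y_1(t,q(t))\ge p_1(t)>0$. \qed

\pf{Theorem \ref{thm:local}}
Trees with $k$ tips have positive probability exactly when $k\le K$, so $K=\tilde K$. By Lemma~\ref{lem:burst}, for each $t\in(0,T)$ there is $\gamma(t)>0$, independent of $k$ and $\bs$, such that $\tilde Y_k(t,\tilde q(t);\bs)=\gamma(t)Y_k(t,q(t);\bs)$. By \eqref{del}, $\sR^jY_{k+j}=\partial_z^jY_k$; the sums may be interchanged with $\sR$ because all terms are non-negative. Since $\sR$ is the same in both models,
\begin{equation}\label{jets}
\partial_z^j\tilde Y_k(t,\tilde q(t);\bs)=\gamma(t)\,\partial_z^jY_k(t,q(t);\bs),\qquad j\ge0.
\end{equation}
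This holds first as an identity of measures, and then for every $\bs$ by continuity. Let $c:=q-\tilde q$.

\medskip\noindent\textbf{Step 1.} \emph{If $c(t_0)\ne0$, then $t_0\notin\cD\cup\tilde\cD$.}

Necessarily $K=\infty$, and by symmetry we may assume $c(t_0)>0$. Choose a compact neighbourhood $I\subset(0,T)$ of $t_0$ on which $c>0$. On $I$ we have $0<c\le q<\lambda_\infty$. We claim that for $t\in I$,
\begin{equation}\label{shift}
\tilde y_{k,k}=\gamma\sum_{m\ge0}c^m\,y_{k,k+m},\qquad \tilde y_{k,k+1}=\gamma\sum_{m\ge0}m\,c^{m-1}\,y_{k,k+m}.
\end{equation}
If $\tilde q(t)=0$, this is \eqref{jets} for $j=0,1$. If $\tilde q(t)>0$, the functions $z\mapsto\tilde Y_k(t,z;\bs)$ and $z\mapsto\gamma Y_k(t,z+c;\bs)$ are analytic near $[0,\tilde q]$ and have the same Taylor series at $\tilde q$. They therefore agree near $0$, which again gives \eqref{shift}.

By (C2), uniformly on $I$, the ratio $c^m/a_{k+m}$ decays geometrically in $m$, the $\beta_n$ are bounded, and $e_n=O(n)$. In view of \eqref{fwd}, the first series in \eqref{shift} may thus be differentiated term by term in $t$. The case $k=1$ shows that $\gamma$ is $C^1$ on $I$.

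Now let $k\ge2$ and $s_{k-1}<t_0$. We differentiate the first identity in \eqref{shift} at $t_0$, using \eqref{fwd} on both sides. The left side gives
\[
\tilde\beta_k\tilde y_{k,k+1}-\tilde e_k\tilde y_{k,k}=\gamma\sum_{m\ge0}c^my_{k,k+m}\Big\{\frac mc\,\tilde\beta_k-\tilde e_k\Big\},
\]
and the right side gives
\[
\gamma\sum_{m\ge0}c^my_{k,k+m}\Big\{\frac{\gamma'}\gamma+\frac{mc'}c+(m+2k)c+\frac mc\,\beta_{k+m-1}-e_{k+m}\Big\}.
\]
By continuity, these agree for all $\bs\in\cS_k(t_0)$. The coefficients of $x_{k,k+m}$ in both series are bounded in $m$, so by Lemma~\ref{lem:ind} the two braces are equal for every $m\ge0$. The case $m=0$ is
\begin{equation}\label{m0}
\tilde e_k=e_k-2kc-\gamma'/\gamma.
\end{equation}
Subtracting this case from the general one and dividing by $m$, we find that at $t_0$
\begin{equation}\label{chord}
\frac{e_{k+m}-e_k}{m}=c+\frac{c'+\beta_{k+m-1}-\tilde\beta_k}{c},\qquad k\ge2,\ m\ge1.
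\end{equation}

Let $m\to\infty$. By (C2), $\eps_n\to\lambda_\infty+\mu_\infty+\lambda_\infty'/\lambda_\infty$ and $\beta_n\to\lambda_\infty\mu_\infty$, so $\tilde\beta_k$ does not depend on $k\ge2$. The right side of \eqref{chord} then depends only on $n=k+m$. Hence, for every $n$, the points $(k,e_k)$ with $2\le k\le n$ are collinear. Thus $(\eps_n)_{n\ge2}$ is constant. It follows from \eqref{chord} that $(\beta_n)_{n\ge2}$ is constant, and from \eqref{m0} that $(\tilde\eps_n)_{n\ge2}$ is constant. All four sequences are constant at $t_0$, as claimed.

\medskip\noindent\textbf{Step 2.} \emph{Identification on $\cD$.}

On $\cD$ we have $q=\tilde q$, and so \eqref{jets} gives
\begin{equation}\label{same}
\tilde y_{k,n}=\gamma\,y_{k,n},\qquad1\le k\le n\le K.
\end{equation}
This is immediate if $q=0$, and follows by analyticity if $q>0$. In particular, $\gamma=\tilde p_1/p_1$ is $C^1$ on the open set $\cD$. Differentiating \eqref{same} with $n=k\ge2$ gives
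\[
(\tilde\beta_k-\beta_k)\,y_{k,k+1}-(\tilde e_k-e_k+\gamma'/\gamma)\,y_{k,k}=0,
\]
where the first term is absent if $k=K$. By Lemma~\ref{lem:ind}, $\tilde\beta_k=\beta_k$ for $2\le k<K$, and $\tilde e_k=e_k-\gamma'/\gamma$ for $2\le k\le K$. Hence $\tilde\eps_k=\eps_k$ for $2\le k<K$. It follows that $\cD\subseteq\tilde\cD$, and by symmetry the two sets are equal. Finally, since $y_{1,n}=np_n/a_n$, we can write \eqref{up} as
\[
\lambda_n^\uparrow=n\,\frac{y_{1,n-1}}{y_{1,n}},\qquad\mu_n^\uparrow=n\beta_n\,\frac{y_{1,n+1}}{y_{1,n}}.
\]
By \eqref{same}, these agree in the two models for $n\ge2$. \qed

\pf{Proposition \ref{prop:sharp}}
For $t\in[t_1,t_2]$, let $h(t)$ be the probability that a species alive at time $t$ has a descendant at time $t_2$. It is the solution of $h'/h=\mu-\lambda+\lambda h$ with $h(t_2)=1$. By \cite{NMH}, the species alive at time $t_1$ independently leave descendants at time $t_2$ with probability $h(t_1)$, and the genealogy of these descendants is then a pure-birth tree with rate $\lambda h$.

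Let $\phi$ be smooth with compact support in $(t_1,t_2)$, and such that $\phi(t_0)=0\ne\phi'(t_0)$. On $[t_1,t_2]$ set
\[
\tilde\lambda=\lambda e^{-\phi},\qquad\tilde\mu=\mu+\phi'+\lambda(e^{-\phi}-1).
\]
If $\phi$ is small in $C^1$, then $\tilde\mu>0$ and Assumption~\ref{ass} holds. The differential equation gives $\tilde h=he^\phi$, so $\tilde h(t_1)=h(t_1)$ and $\tilde\lambda\tilde h=\lambda h$. The genealogy of all the species alive at time $t_2$ therefore has the same law in both models. The later dynamics are identical, so the models are congruent. At $t_0$ we have $\tilde\lambda=\lambda$ and $\tilde\mu\ne\mu$, and the last claim follows from $\mu_2^\uparrow\lambda_3^\uparrow=6\lambda\mu$. \qed

\pf{Theorem \ref{thm:class}}
Given $N_T>0$, the tree can be generated from $\{N_t^\uparrow\}$ by joining a uniform pair at each speciation and then sampling the tips with probability $\rho$. This proves sufficiency.

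Conversely, let the models be congruent. By Theorem~\ref{thm:local} and continuity, their conditioned rates with $n\ge2$ agree on $(0,T]$. By Step~1 of its proof and continuity, $q(T)=\tilde q(T)$. It remains to compare the sampling fractions and the laws of $N_T$.

For $r\in(0,1]$ and a sequence $X=(X_k)_{k\ge1}$ of measures on the sets $\cS_k(T)$ with summable masses, define
\[
(\sT_rX)_k:=r^k\sum_{m\ge0}\frac{(1-r)^m}{m!}\,\sR^mX_{k+m}.
\]
This operation keeps each tip with probability $r$, and the binomial theorem gives $\sT_r\sT_{r'}=\sT_{rr'}$. Each $\sT_\rho$ is injective. Indeed, $\sT_\rho X$ determines $\sT_rX$ for all $r\le\rho$. On any Borel set, $r^{-k}(\sT_rX)_k$ is a power series in $1-r$ with radius of convergence at least one, and its constant term is $X_k$.

Let $X_k:=x_{k,k}(T;\cdot)$. By \eqref{g} and \eqref{del}, $Zg=\sT_\rho X$. By symmetry, we may assume $r:=\tilde\rho/\rho\le1$. Injectivity gives $X=C\,\sT_r\tilde X$ with $C=Z/\tilde Z$, that is,
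\begin{equation}\label{unthin}
x_{k,k}(T;\bs)=C\,r^k\sum_{n\ge k}(1-r)^{n-k}\,\tilde x_{k,n}(T;\bs).
\end{equation}
For $2\le k<K$, we evaluate the identity \eqref{unthin} for $k+1$ at $(\bs,T)$, apply \eqref{bdry}, and compare with the identity for $k$. This yields
\[
\sum_{n\ge k}(1-r)^{n-k}\big\{r\tilde\lambda_n(T)-\lambda_k(T)\big\}\,\tilde x_{k,n}(T;\bs)=0.
\]
Suppose that $r<1$. By Lemma~\ref{lem:ind}, $r\tilde\lambda_n(T)=\lambda_k(T)>0$ whenever $2\le k<K$ and $k\le n\le K$. If $K<\infty$, this fails for $n=K$. If $K=\infty$, it gives $\lambda_\infty(T)=r\tilde\lambda_\infty(T)=\lambda_2(T)>0$. The equality $q(T)=\tilde q(T)$ then reads $r(1-\rho)=1-r\rho$, which contradicts $r<1$.

Hence $\tilde\rho=\rho$ and $X=C\tilde X$. Taking total masses gives
\begin{equation}\label{term}
p_n(T)=C\,\tilde p_n(T),\qquad n\ge1.
\end{equation}
The two backward chains thus have the same initial law, and the same rates until they reach state $1$. So $\{N_t^\uparrow\}$ and $\{\tilde N_t^\uparrow\}$ have the same law. \qed

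\pf{Theorem \ref{thm:rates}}
We already know that $\tilde K=K$ and $\tilde\rho=\rho$. By continuity, $\tilde\beta_n=\beta_n$ and $\tilde\eps_n=\eps_n$ on $[0,T]$ for $2\le n<K$. Moreover, \eqref{term} and the equality $\tilde\lambda_{n+1}^\uparrow(T)=\lambda_{n+1}^\uparrow(T)$ give
\begin{equation}\label{atT}
\tilde\lambda_n(T)=\lambda_n(T),\qquad n\ge1.
\end{equation}

In case (i), let $\psi:=\tilde\lambda_2/\lambda_2$. Equality of the $\beta_n$ gives $\tilde\mu=\mu/\psi$ and $\tilde\lambda_n=\psi\lambda_n$ for $n\ge2$. The equation $\tilde\eps_2=\eps_2$ becomes
\[
\psi'=(\psi-1)\{\mu-\psi\,(3\lambda_3-2\lambda_2)\}.
\]
Since $\psi(T)=1$ by \eqref{atT}, we obtain $\psi\equiv1$.

In case (ii), $K=\infty$. Let $\psi:=\lambda/\tilde\lambda$. Then $\tilde\mu_n=\psi\mu_n$ for $n\ge3$, and $\tilde\eps_3=\eps_3$ becomes
\[
\psi'=(\psi-1)\{\psi\,(4\mu_4-3\mu_3)-\lambda\}.
\]
Again $\psi\equiv1$, and then $\tilde\eps_2=\eps_2$ gives $\tilde\mu_2=\mu_2$.

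In case (iii), \eqref{atT} identifies every $\lambda_n$. The $\beta_n$ then identify $\mu_n$ for $n\ge3$, and $\eps_2$ identifies $\mu_2$.

In each case, the rates agree for $n\ge2$, and either $\tilde\lambda_1=\lambda_1$ or $\tilde\mu_1=\mu_1$. The forward equation for $p_2$ can be written $p_2'/p_2=\lambda_2^\uparrow+\mu_2^\uparrow-2(\lambda_2+\mu_2)$. Together with \eqref{term}, it gives $p_2=C\tilde p_2$ on $(0,T]$. From $\tilde\lambda_2^\uparrow=\lambda_2^\uparrow$ we then get $\lambda_1p_1=C\tilde\lambda_1\tilde p_1$. The forward equation $p_1'=2\mu_2p_2-(\lambda_1+\mu_1)p_1$ now yields
\[
(p_1-C\tilde p_1)'=-\mu_1p_1+C\tilde\mu_1\tilde p_1.
\]
If $\tilde\lambda_1=\lambda_1$, then $p_1=C\tilde p_1$, and this equation gives $\tilde\mu_1=\mu_1$. If $\tilde\mu_1=\mu_1$, this equation and \eqref{term} give $p_1=C\tilde p_1$, and hence $\tilde\lambda_1=\lambda_1$. \qed

\pf{Proposition \ref{prop:unb}}
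Lemma~\ref{lem:lik} still applies. So does Lemma~\ref{lem:ind} for $f$ supported on $\{k,k+1\}$. Indeed, the proof that $v_i(0)=0$ for all $i$ did not use a bound on $(\mu_n)$, and it remains to see that the submatrix of $U_k(0,T)$ indexed by $\{k,k+1\}$ is invertible. Consider two independent copies of the killed chain in Lemma~\ref{lem:lik}(i), started from $k$ and $k+1$. By the Karlin--McGregor formula \cite{KM}, the determinant of this submatrix is $e^{2k\Lambda T}$ times the probability that they are at $k$ and $k+1$ at time $T$ without having met. This is positive, since both copies may stay where they are.

As $\tilde\rho=\rho$, the injectivity of $\sT_\rho$ and \eqref{del} give $x_{k,n}(T;\cdot)=C\tilde x_{k,n}(T;\cdot)$ for all $k\le n$. By \eqref{bdry}, $\tilde\lambda_k=\lambda_k$ for all $k\ge1$. For $k\ge2$ and $s_{k-1}<T$, the forward equation and \eqref{bdry} give
\[
\partial_r\,x_{k+1,k+1}(T;\bs,r)\big|_{r=T}=k\big\{\lambda_k\eps_k\,x_{k,k}(T;\bs)-(\beta_{k+1}-\beta_k)\,x_{k,k+1}(T;\bs)\big\}.
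\]
By linear independence, $\eps_k$ and $\beta_{k+1}-\beta_k$ agree in the two models for $k\ge2$. The first equality shows that $n(\tilde\mu_n-\mu_n)$ equals a constant $b$ for $n\ge2$. The second shows that $b\lambda_n/(n+1)$ is constant for $n\ge2$. Since $(\lambda_n)$ is positive and bounded, $b=0$.

Consequently $\tilde U_2=U_2$. In the formula $x_{2,2}(T;r)=\sum_jU_1(0,r)_{1j}\lambda_jU_2(r,T)_{j+1,2}$, taking $r=0$ shows that $C=1$. As $r\downarrow0$ we have $U_1(0,r)_{11}=1-(\lambda_1+\mu_1)r+o(r)$ and $U_1(0,r)_{12}=2\lambda_1r+o(r)$, while the other entries sum to $o(r)$. Hence
\[
0=x_{2,2}(T;r)-\tilde x_{2,2}(T;r)=(\tilde\mu_1-\mu_1)\,\lambda_1U_2(0,T)_{22}\,r+o(r),
\]
and $\tilde\mu_1=\mu_1$. \qed

\pf{Theorem \ref{thm:ls}}
By comparison with a Yule process, the probability that $N$ exceeds $n_0$ before time $T$ tends to $0$ as $n_0\to\infty$, uniformly over $\Theta$. Two models can be coupled so that the probability that their histories or samples differ, without this level being exceeded, is at most
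\[
n_0T\max_{n\le n_0}\big(\|\lambda_n-\tilde\lambda_n\|_\infty+\|\mu_n-\tilde\mu_n\|_\infty\big)+n_0|\rho-\tilde\rho|.
\]
By (A1), the law of the tree is therefore continuous in $\theta$ in total variation. Since $Z>0$, each $m^\uparrow(z,\cdot)$ is continuous.

Let $S_M(\theta)$ be the objective function, and let $S(\theta):=\sum_zw_z\{m^\uparrow(z,\theta_0)-m^\uparrow(z,\theta)\}^2$. Both are continuous on the compact set $\Theta$, so $\widehat\theta_M$ exists. As $0\le\varphi_z\le1$,
\[
\sup_{\theta\in\Theta}|S_M(\theta)-S(\theta)|\le2\sum_zw_z\,|\hat m_M(z)-m^\uparrow(z,\theta_0)|\to0
\]
almost surely, by the strong law of large numbers and dominated convergence. Hence $S(\widehat\theta_M)\to0$ almost surely. A finite measure on $\cS_k(T)$ is determined by its moments, so $S(\theta)=0$ exactly when $\theta$ is congruent to $\theta_0$. By (A2), together with Theorem~\ref{thm:rates} or Proposition~\ref{prop:unb}, this happens only for $\theta=\theta_0$. Compactness now gives $\widehat\theta_M\to\theta_0$. \qed

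\end{document}
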